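# A MIN-MAX THEOREM FOR THE LEAFAGE OF A CHORDAL GRAPH

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *leafage* $l(G)$ of a chordal graph $G$ is the least number of leaves in a tree whose subtrees can represent $G$ by intersection. We prove that if $G$ is not complete, then $l(G)-2$ is the maximum of $\sum(|A_i|-2)$ over families of pairwise *remote* asteroidal sets $A_i$. An optimal tree and an optimal family can be found in time $n^{\omega+o(1)}$, where $\omega$ is the exponent of matrix multiplication; the previous bound for the tree was $O(n^3)$. We also find the maximum leafage of connected $n$-vertex graphs with bounded clique number. For the *proper leafage* $l^*(G)$, we show that testing $l^*(G)=l(G)$ is NP-complete, that every clique tree yields a 2-approximation, and that $l^*(G)\le k$ can be tested in time $2^{O(k\log k)}n^{O(1)}$.

## 1. INTRODUCTION

A *subtree representation* of a graph assigns to each vertex $v$ a subtree $f(v)$ of a *host tree*, so that distinct vertices are adjacent exactly when their subtrees meet. The graphs having such representations are the *chordal graphs*, those with no induced cycle of length more than 3 [6,10,19]. Lin, McKee, and West [15] defined the *leafage* $l(G)$ to be the least number of leaves in a host tree for $G$. Throughout, $G$ is a chordal graph that is not complete, with $n$ vertices and $m$ edges. Thus $l(G)\ge2$, with equality exactly for interval graphs.

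An independent set $A$ of at least three vertices is *asteroidal* if, for each $a\in A$, the set $A-a$ lies in one component of $G-N[a]$. Let $a(G)$ be the largest size of such a set, with $a(G)=2$ if there is none. Lekkerkerker and Boland [14] proved that $l(G)=2$ if and only if $a(G)=2$. The main bounds in [15] place $l(G)$ between $a(G)$ and the width of a poset of neighborhoods. That paper also computes $l(G)$ for $k$-trees, for block graphs, and when the non-simplicial vertices form at most two maximal cliques. Alcón [1] proved $l(G)=a(G)$ for a further class. Habib and Stacho [11] gave an $O(n^3)$ algorithm for leafage. We know of no earlier min-max description of $l(G)$ for all chordal graphs.

We obtain one by using several asteroidal sets at once. Call two asteroidal sets $A,A'$ *remote* if some induced subgraph of $G$ has two distinct components, one containing all but at most one vertex of $A$ and the other containing all but at most one vertex of $A'$. Our main result (Theorem 1) is
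$$l(G)=2+\max\sum_{i}\bigl(|A_i|-2\bigr),$$
where the maximum is over all families, possibly empty, of pairwise remote asteroidal sets. The proof gives an algorithm that finds optimal objects on both sides in time $n^{\omega+o(1)}$. We also refine the extremal theorem of [15], which gives the largest leafage on $n$ vertices, by imposing any bound $r\ge3$ on the clique number.

A representation is *proper* if no subtree properly contains another, and the *proper leafage* $l^*(G)$ is the least number of leaves in a proper representation. It equals $l(G)$ for claw-free graphs [15]. Chaplick, Golovach, Hartmann, and Knop [7] gave an algorithm that tests $l^*(G)\le k$ in time $2^{O(k^2\log k)}n^3$, and they left open whether computing $l^*(G)$ is NP-hard. We prove that it is, even for split graphs. Hence proper leafage has no similar good characterization unless NP = coNP. We also determine $l^*(G)$ within a factor of 2 in polynomial time and reduce the exponent above to $O(k\log k)$.

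We use standard facts about clique trees [3]. Let $K(S)$ be the set of maximal cliques containing the vertex set $S$, and write $K(v)$ for $K(\{v\})$. A *clique tree* is a tree whose nodes are the maximal cliques and in which each $K(v)$ induces a subtree. Every representation can be contracted to a clique tree, so $l(G)$ is the least number of leaves in a clique tree. The *label* of an edge $QR$ is $Q\cap R$. Let $T$ be a clique tree, and let $S$ be a label in some clique tree. We need two observations.

**(1)** If an edge of $T$ has label $S$, then the cliques meeting any one component of $G-S$ all lie on the same side of that edge.

**(2)** If no edge of a subtree of $T$ has its label contained in $S$, then all vertices outside $S$ in the cliques of that subtree lie in one component of $G-S$.

For (1), no vertex outside $S$ belongs to both ends of the edge, and adjacent vertices share a clique. For (2), each $Q-S$ is a nonempty clique, and adjacent nodes share a vertex outside $S$.

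## 2. REMOTE ASTEROIDAL SETS AND A LOWER BOUND

A *branch node* of a tree is a node of degree at least 3. A tree with at least two nodes has $2+\sum(d(x)-2)$ leaves, where the sum is over its branch nodes. Remote sets force disjoint sets of branch nodes. A special case of this idea appears in the proof of Theorem 7 of [15].

**LEMMA 1.** If $A_1,\ldots,A_t$ are pairwise remote asteroidal sets in $G$, then $l(G)\ge2+\sum(|A_i|-2)$.

**Proof:** Let $f$ be a representation in a host tree $T$. When $C$ is a connected set of vertices, $f(C)=\bigcup_{v\in C}f(v)$ is a subtree. For each vertex $a$, choose a node $x_a\in f(a)$. Let $T_i$ be the smallest subtree containing $\{x_a: a\in A_i\}$.

For $a\in A_i$, some component $C$ of $G-N[a]$ contains $A_i-a$. The subtree $f(C)$ avoids $x_a$ and contains $x_b$ for all $b\in A_i-a$. Hence $x_a$ is a leaf of $T_i$, and $T_i$ has exactly $|A_i|$ leaves. If $B_i$ is the set of branch nodes of $T_i$, then
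$$\sum_{x\in B_i}(d_T(x)-2)\ge|A_i|-2 .$$

Suppose that a connected set $C$ contains all but at most one vertex of $A_i$. From a node of $B_i$, at least three directions lead to leaves of $T_i$, and at least two of these leaves lie in $f(C)$. Thus $B_i\subseteq f(C)$. Distinct components $C,C'$ of an induced subgraph have $f(C)\cap f(C')=\emptyset$, so the sets $B_i$ are pairwise disjoint. Summing over $i$ gives the bound. ∎

For example, form $H$ from a triangle by adding, for each edge, a new vertex adjacent to its two ends. The new vertices form an asteroidal triple. Take $t$ disjoint copies of $H$ and add a vertex adjacent to everything. Every asteroidal set lies in one copy, so $a(G)=3$. The $t$ triples are pairwise remote, so $l(G)\ge t+2$.

## 3. SEPARATORS AND TOKENS

We next describe the degrees that can occur in clique trees. The structure in Lemma 2 is well known (see [12]), and treating the ends of edges as movable tokens is the idea of Habib and Stacho [11]. We include proofs, arranged so that leafage becomes a single matching problem.

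Let $S$ be a label in some clique tree. Put $Q,R\in K(S)$ in the same *$S$-class* when $Q-S$ and $R-S$ lie in the same component of $G-S$. Let $c(S)$ be the number of $S$-classes.

**LEMMA 2.** In every clique tree, deleting the edges labeled $S$ from the subtree $K(S)$ leaves the $S$-classes as components. In particular, $c(S)\ge2$, and there are exactly $c(S)-1$ edges labeled $S$. They form a tree when each class is contracted to a point.

**Proof:** Every label within $K(S)$ contains $S$. By (2), each component lies in one class. By (1), different components lie in different classes. Applying this to a tree in which $S$ is a label gives $c(S)\ge2$. ∎

Thus all clique trees have the same labels, which we call *separators*. The empty set is a separator when $G$ is disconnected.

For each separator $S$, we create $2c(S)-2$ *tokens* with label $S$. Each $S$-class has one *bound* token, whose *domain* is that class. The other $c(S)-2$ tokens are *free* and have domain $K(S)$. A *placement* puts each token on a clique in its domain. A clique tree *realizes* a placement if, for all $S$ and $Q$, the number of edges labeled $S$ at $Q$ equals the number of tokens labeled $S$ on $Q$.

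**LEMMA 3.** Every clique tree realizes some placement, and every placement is realized by some clique tree.

**Proof:** By Lemma 2, the edges labeled $S$ in a clique tree have $2c(S)-2$ ends, with at least one in each class. This proves the first statement.

Now take a placement, a clique tree, and a separator $S$. The numbers of tokens labeled $S$ in the $S$-classes are positive and sum to $2c(S)-2$. Hence they are the degrees of some tree on the classes. Replace the edges labeled $S$ by the edges of this tree, attaching their ends to the cliques that hold the tokens.

Each new edge joins different $S$-classes and so has label $S$. The set $K(S)$ remains connected and the number of edges is unchanged, so we still have a tree. If $v\in S$, then $K(v)$ contains $K(S)$ and remains connected. If $v\notin S$, then no deleted edge lay within $K(v)$. The result is therefore a clique tree. Edges with other labels are unaffected, so we can treat each separator in turn. ∎

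For a set $X$ of maximal cliques, let $\Gamma(X)$ be the set of tokens whose domains meet $X$.

**LEMMA 4.** $l(G)=\max_X\bigl(2|X|-|\Gamma(X)|\bigr)$.

**Proof:** Let $G$ have $N$ maximal cliques. Form a bipartite graph having the tokens on one side and two copies of each clique on the other. Join each token to both copies of every clique in its domain. Let $\mu$ be the maximum size of a matching.

A clique tree with $L$ leaves has $\sum_Q\min\{2,d(Q)\}=2N-L$, so a placement that it realizes yields a matching of size $2N-L$. Conversely, extend a maximum matching to a placement. A clique tree realizing this placement has $\sum_Q\min\{2,d(Q)\}\ge\mu$. Hence $l(G)=2N-\mu$.

By the deficiency form of Hall's Theorem [18], $2N-\mu$ is the largest amount by which a set of copies outnumbers its neighbors. The two copies of a clique have the same neighbors, so an extremal set contains both or neither. ∎

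## 4. THE MIN-MAX THEOREM

We now convert an extremal set in Lemma 4 into asteroidal sets.

**THEOREM 1.** If $G$ is a chordal graph that is not complete, then
$$l(G)=2+\max\sum_i(|A_i|-2),$$
where the maximum is over all families of pairwise remote asteroidal sets. Some optimal family uses only simplicial vertices.

**Proof:** By Lemma 1, it suffices to construct a family achieving $l(G)$. Let $X$ attain the maximum in Lemma 4, and let $I$ be the set of separators contained in members of $X$. Call an $S$-class *open* if $S\in I$ and the class contains no member of $X$. Let $q$ be the total number of open classes.

Fix any clique tree $T$, and delete the $e$ edges whose labels lie in $I$. Each member of $X$ becomes an isolated node. Call the other components *pieces*; there are $p=e+1-|X|$ of them. There are $2e$ tokens with labels in $I$, and $\Gamma(X)$ consists of all of these except the bound tokens of the open classes. Therefore
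$$l(G)=2|X|-(2e-q)=2+q-2p .$$

We observe the following.

**(3)** No clique in an open $S$-class contains a member of $I$ that properly contains $S$.

Indeed, suppose that $S\subsetneq S'\subseteq Q$ with $S'\in I$. Some $R\in X$ contains $S'$. Now $Q$ and $R$ share a vertex outside $S$, so they lie in the same $S$-class, which is not open.

The edges inside an $S$-class have labels properly containing $S$. By (3), no edge inside an open class was deleted, so each open class lies in one piece. If $q_P$ is the number of open classes in the piece $P$, then
$$l(G)=2+\sum_P(q_P-2)\le 2+\sum_{P:\,q_P\ge3}(q_P-2).$$
It remains to find pairwise remote asteroidal sets $A_P$ of size $q_P$, one for each piece with $q_P\ge3$.

Fix such a piece $P$, and let $V(P)$ be the union of its cliques. Every separator contained in a member of $I$ belongs to $I$, so no edge of $P$ has its label contained in a member of $I$. By (2), for each $S\in I$ the set $V(P)-S$ lies in a single component of $G-S$. Call this component $C_P(S)$.

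Let $S_1,\ldots,S_{q_P}$ be the separators of the open classes in $P$. All cliques of $P$ that contain $S_j$ lie in the same $S_j$-class, namely the one determined by $C_P(S_j)$. Hence the $S_j$ are distinct, and (3) applies to every clique of $P$ containing $S_j$.

Since $c(S_j)\ge2$, another $S_j$-class determines a component $D_j$ of $G-S_j$ different from $C_P(S_j)$. This component is disjoint from $V(P)$, and every vertex of $S_j$ has a neighbor in it. Choose any $a_j\in D_j$, and let $A_P=\{a_1,\ldots,a_{q_P}\}$. The key property is the following.

**(4)** If $S\in I$ is contained in a clique of $P$ and $S\ne S_j$, then $a_j\in C_P(S)$.

To see this, note that (3) rules out $S_j\subsetneq S$, so there is a vertex $s\in S_j-S$. It lies in $V(P)-S$ and hence in $C_P(S)$. It also has a neighbor in $D_j$, which is connected and disjoint from $S$. Thus $D_j\subseteq C_P(S)$.

Apply (4) with $S=S_i$. All $a_j$ with $j\ne i$ lie in the connected set $C_P(S_i)$. This set avoids $N[a_i]$, because $N[a_i]\subseteq D_i\cup S_i$. Hence $A_P$ is an asteroidal set of size $q_P$.

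Now let $P,P'$ be distinct pieces with $q_P,q_{P'}\ge3$. Consider the first and last edges of the path in $T$ from $P$ to $P'$; they may coincide. Their labels $S,S'$ belong to $I$ and are contained in cliques of $P,P'$, respectively. By (4), $C_P(S)$ contains all but at most one vertex of $A_P$, and $C_{P'}(S')$ contains all but at most one vertex of $A_{P'}$.

By (1), every clique meeting $C_P(S)$ lies on the $P$-side of the first edge, and every clique meeting $C_{P'}(S')$ lies on the $P'$-side of the last edge. These sides are disjoint, so no clique meets both sets. The two sets are therefore the components of the subgraph induced by their union, and $A_P,A_{P'}$ are remote.

Finally, the subgraph induced by $D_j\cup S_j$ is complete or has two nonadjacent simplicial vertices [9]. Since $S_j$ is a clique, this subgraph has a simplicial vertex in $D_j$. That vertex is simplicial in $G$, and we may take it as $a_j$. ∎

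When there is no asteroidal set, Theorem 1 is the theorem of Lekkerkerker and Boland, which we have not used. It also gives a forbidden subgraph condition for equality in $l(G)\ge a(G)$.

**COROLLARY 1.** If $G$ has no induced subgraph consisting of two disjoint 3-vertex paths, then $l(G)=a(G)$.

**Proof:** Each component in the definition of remoteness contains two nonadjacent vertices and hence an induced 3-vertex path. Thus no two asteroidal sets are remote. ∎

This includes the case, treated in [15], where the non-simplicial vertices form a clique.

## 5. COMPUTING LEAFAGE

The proof of Theorem 1 is constructive. Apart from one matching, its only expensive step is deciding which separators lie in which cliques.

**THEOREM 2.** A clique tree with $l(G)$ leaves and an optimal family in Theorem 1 can be found in time $n^{\omega+o(1)}$, and also in time $O(nm)+n^{2+o(1)}$.

**Proof:** Find a clique tree in linear time [3]. It has at most $n$ nodes, and its labels have total size $O(n+m)$. Identify equal labels by radix sorting.

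The product of the label-vertex and vertex-clique incidence matrices gives all the numbers $|S\cap Q|$, and hence all the sets $K(S)$. Alternatively, testing all labels against each clique takes total time $O(n(n+m))$. By Lemma 2, the classes of each separator can then be found in time $O(n)$.

The bipartite graph in Lemma 4 has $O(n)$ vertices. The maximum flow algorithm of [5] finds a maximum matching in it deterministically in time $n^{2+o(1)}$. Lemma 3 converts the matching into an optimal tree in time $O(n^2)$.

The cliques reached by alternating paths from unmatched copies form an extremal set $X$. From $X$ we obtain the pieces and the open classes. We take each $a_j$ from $Q-S_j$, for a clique $Q$ in another $S_j$-class. These steps take time $O(n^2)$. ∎

The containment step cannot simply be avoided. We show this using split graphs that will serve again in Section 7.

Let $\mathcal A,\mathcal B$ be disjoint families of nonempty proper subsets of a set $C$. Suppose that whenever one of these sets lies in another, the smaller belongs to $\mathcal A$ and the larger to $\mathcal B$. Form $G(\mathcal A,\mathcal B)$ from a clique on $C$ by adding, for each $D\in\mathcal A\cup\mathcal B$, a vertex $y_D$ with neighborhood $D$. The maximal cliques are $C$ and the sets $Q_D=D\cup\{y_D\}$.

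**LEMMA 5.** The clique trees of $G(\mathcal A,\mathcal B)$ are exactly the trees obtained as follows. Join each $Q_B$ with $B\in\mathcal B$ to $C$. Then attach each $Q_A$ with $A\in\mathcal A$ as a leaf, either to $C$ or to some $Q_B$ with $A\subset B$.

**Proof:** The star with center $C$ is a clique tree, so the separators are the members of $\mathcal A\cup\mathcal B$. The two $D$-classes are $\{Q_D\}$ and $\{C\}\cup\{Q_B: D\subsetneq B\}$. Apply Lemmas 2 and 3. ∎

Given subsets $U_1,\ldots,U_N,W_1,\ldots,W_N$ of a $d$-set, the *orthogonal vectors problem* asks, after complementation, whether $U_i\subseteq W_j$ for some $i,j$. The next reduction adapts the known one to recognition of antichains [4].

**THEOREM 3.** From an instance with $N\ge2$, one can construct, in time linear in the size bounds below, a split graph with $O(N+d)$ vertices and $O((N+d)(d+\log N))$ edges whose leafage is $2N$ if and only if the answer is no.

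**Proof:** Add to the ground set two disjoint sets $Y,Z$ of even size $O(\log N)$. Choose distinct half-size subsets $Y_1,\ldots,Y_N$ of $Y$ and $Z_1,\ldots,Z_N$ of $Z$. Let $\mathcal A$ consist of the sets $U_i\cup Y_i$, and let $\mathcal B$ consist of the sets $W_j\cup Y\cup Z_j$. The only containments among these sets come from relations $U_i\subseteq W_j$.

If there is no such relation, then the star is the only clique tree, and it has $2N$ leaves. Otherwise Lemma 5 gives a clique tree with $2N-1$ leaves. ∎

Taking $d=N$, any improvement of the exponent $\omega$ in Theorem 2 would beat matrix multiplication for orthogonal vectors in $N$ dimensions. This is a long-standing barrier; see [17].

## 6. MAXIMUM LEAFAGE WITH BOUNDED CLIQUE NUMBER

Let $\beta(p)=\binom{p}{\lfloor p/2\rfloor}$. The maximum leafage on $n$ vertices is the largest $k$ with $k\le\beta(n-k)$ [15], and the construction attaining it has a clique of logarithmic size. To treat smaller cliques, define
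$$h_r(p)=\begin{cases}\beta(p)&\text{if } p\le r,\\ \beta(r)+(p-r)\beta(r-1)&\text{if } p>r\ge4,\\ 2p-4&\text{if } p>r=3.\end{cases}$$

Let $G'$ be the subgraph induced by the non-simplicial vertices of $G$. We use Theorem 4 of [15]: if $G$ is connected and $l(G)\ge3$, then some $l(G)$ of the sets $N(v)\cap V(G')$, with $v$ simplicial, form an antichain under inclusion.

**THEOREM 4.** For $n\ge4$ and $r\ge3$, the maximum leafage of a connected $n$-vertex chordal graph with clique number at most $r$ is the largest $k$ such that $k\le h_r(n-k)$.

**Proof:** Let $G$ be such a graph, with $k=l(G)$ and $p=|V(G')|$. Since $h_r(n-2)\ge2$, we may assume $k\ge3$ for the upper bound. Each leaf of a clique tree contains a vertex in no other maximal clique, so $p\le n-k$. Since $h_r$ is nondecreasing, it suffices to prove $k\le h_r(p)$.

Order $V(G')$ so that the earlier neighbors of each vertex form a clique, and take an antichain as above. Its members are cliques of $G'$. By Sperner's Theorem, at most $\beta(\min\{p,r\})$ of them lie within the first $\min\{p,r\}$ vertices. Each later vertex has at most $r-1$ earlier neighbors, so it is the last vertex of at most $\beta(r-1)$ members. This gives the bound unless $p>r=3$.

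When $p>r=3$, the members are vertices or edges, and it suffices to show that at most four lie within the first four vertices. If at most four edges among these vertices are available as members, then those edges can be assigned to distinct endpoints, which gives a cover by four chains.

Otherwise the four vertices induce two triangles on a common edge $xy$. Delete from $G$ the simplicial vertices with neighborhood $\{x,y\}$. This leaves $G'$ unchanged and makes $xy$ unavailable. It does not reduce the leafage: every clique tree of the smaller graph has an edge labeled $\{x,y\}$, and the deleted cliques can be inserted along that edge. The previous count now applies to the smaller graph.

For the construction, let $k$ be largest with $k\le h_r(n-k)$, and let $p=n-k$.

- If $p\le r$, let $H=K_p$ and $j=\lfloor p/2\rfloor$.
- If $p>r$, let $H$ be the join of $K_{r-1}$ with $p-r+1$ independent vertices, and let $j=\lceil r/2\rceil$.

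In the second case $H$ has $\beta(r)+(p-r)\beta(r-1)$ cliques of size $j$. None of them disconnects $H$ when $r\ge4$, and exactly one does when $r=3$. Thus in every case $H$ has $h_r(p)$ cliques of size $j$ whose deletion leaves it connected.

Add $k$ vertices whose neighborhoods are distinct cliques of this kind. The result is connected and chordal, with clique number at most $r$. Deleting the closed neighborhood of one new vertex leaves a connected graph containing the others. Hence the leafage is at least $k$. ∎

Taking $r=n$ recovers the value in [15]. For fixed $r$, the maximum is $\frac{\beta(r-1)}{\beta(r-1)+1}\,n+O(1)$.

## 7. PROPER LEAFAGE AND TRAPPED VERTICES

In this section $G$ is connected, so all separators are nonempty. Nothing is lost, because $l^*-2$ is additive over the non-complete components: their subtrees cover disjoint parts of any host, and separate hosts can be joined at leaves.

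In a clique tree $T$, say that $v$ *traps* $u$ if $K(u)\subsetneq K(v)$ and every clique adjacent in $T$ to a member of $K(u)$ contains $v$. A *transversal* of $T$ is a set of nodes meeting $K(u)$ for every trapped vertex $u$. Let $\tau(T)$ be the least size of a transversal. Since the sets $K(u)$ are subtrees, $\tau(T)$ can be computed greedily in polynomial time.

Every transversal contains every leaf $Q$ of $T$, because a vertex belonging only to $Q$ is trapped by any vertex in the label at $Q$. The next lemma recasts the compact representations of [7].

**LEMMA 6.** $l^*(G)$ is the minimum of $\tau(T)$ over all clique trees $T$.

**Proof:** Given $T$ and a transversal $X$, attach a new empty leaf to each node of $X$. The resulting tree has $|X|$ leaves. Regard its edges as segments of length 1. Extend each subtree $K(u)$ a distance $1/(2+|K(u)|)$ into every edge that leaves it, and subdivide at the new endpoints. No new intersections or containments arise, and equal subtrees stay equal.

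If $K(u)\subsetneq K(v)$, then either $K(u)$ meets $X$ or $v$ does not trap $u$. In both cases some edge leaves both subtrees, and $u$ extends farther along it than $v$. The representation is therefore proper.

Conversely, take a proper representation $f$ whose host has $k$ leaves. Repeatedly contract an edge such that the vertex set assigned to one end contains the set assigned to the other. This produces a clique tree $T$. Each node of $T$ comes from a connected *part* of the host, and $K(u)$ consists of the parts meeting $f(u)$. Let $X$ be the set of parts containing leaves of the host, so $|X|\le k$.

Suppose that $v$ traps $u$ and that $K(u)$ misses $X$. Since $f$ is proper and $f(u)\ne f(v)$, some node lies in $f(u)-f(v)$. From it, a path avoiding $f(v)$ leads to a leaf of the host. This path uses an edge from a part in $K(u)$ to a part outside $K(u)$. Both parts meet the subtree $f(v)$, so $f(v)$ contains that edge. This contradiction shows that $X$ is a transversal. ∎

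The first reduction below resembles the one used by Chaplick and Stacho [8] for vertex leafage.

**THEOREM 5.** For split graphs, deciding whether $l^*(G)=l(G)$ is NP-complete. Moreover, for some $\varepsilon>0$ it is NP-hard to approximate $l^*(G)$ on split graphs within a factor of $1+\varepsilon$.

**Proof:** Membership in NP follows from Lemma 6 and Theorem 2. Consider $G(\mathcal A,\mathcal B)$, where the members of $\mathcal A$ cover $C$. Given a clique tree $T$, call $B\in\mathcal B$ *saved* if no element of $B$ belongs to all the sets $A$ for which $Q_A$ is attached to $Q_B$. This holds exactly when $y_B$ is not trapped. The leaves $Q_A$ meet $K(u)$ for every vertex $u$ other than the vertices $y_B$. Hence
$$\tau(T)=|\mathcal A|+|\mathcal B|-(\text{number of saved sets}).$$

For the first claim we use 2-colorability of hypergraphs, which is NP-complete [16]. Take a hypergraph with vertex set $V$ and nonempty edge set $E$. By adding an edge on two new vertices, we may assume that no vertex lies in all edges and no edge contains all vertices. Let $C$ be the disjoint union of $V$, $E$, and $\{1,2\}$. Let $\mathcal B=\{C-\{1\},\,C-\{2\}\}$, and let $\mathcal A$ consist of $\{1,2\}$ and the sets
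$$A_x=\{x\}\cup\{e\in E: x\notin e\}\qquad(x\in V).$$

By Lemma 5, $l(G)=|\mathcal A|$. A set $B$ is saved exactly when the vertices $x$ with $Q_{A_x}$ attached to $Q_B$ meet every edge. Thus $l^*(G)=|\mathcal A|$ if and only if two disjoint subsets of $V$ each meet every edge, which is 2-colorability.

For the second claim we use 3-dimensional matching. Let $F$ be a set of at least two triples, each having one element in each of the disjoint sets $W_1,W_2,W_3$. Assume that every element of $W=W_1\cup W_2\cup W_3$ lies in between one and three triples. The maximum number $\nu$ of disjoint triples is NP-hard to approximate within some constant factor greater than 1 [13,2].

Let $C=W\cup\{1,2,3\}$. Let $\mathcal A$ consist of the sets $A_x=\{x,1,2,3\}-\{i\}$ for $x\in W_i$, and let $\mathcal B$ consist of the sets $B_t=t\cup\{1,2,3\}$ for $t\in F$. Here $A_x\subset B_t$ exactly when $x\in t$, and $B_t$ is saved exactly when all three of these sets are attached to it. Hence $l^*(G)=|W|+|F|-\nu$.

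Since $|W|\le3|F|$ and $|F|\le7\nu$, we have $l^*(G)\le28\nu$. An approximation of $l^*(G)$ within $1+\varepsilon$ therefore estimates $\nu$ with error at most $28\varepsilon\nu$. ∎

Although finding the best clique tree is hard, no clique tree is far from best.

**THEOREM 6.** Every clique tree $T$ satisfies $l^*(G)\le\tau(T)\le2l^*(G)-2$. The upper bound is attained for every value of $l^*(G)$.

**Proof:** Let $k=l^*(G)$, and let $T^*$ be a clique tree with a transversal $X$ of size $k$. This tree has at most $k$ leaves and hence at most $k-2$ branch nodes. We show that these branch nodes together with $X$ form a transversal of $T$.

Otherwise, some $v$ traps some $u$ in $T$, while in $T^*$ the set $K(u)$ is a path of nodes of degree 2 that misses $X$. Let $S,S'$ be the labels of the two edges leaving this path. A vertex of $S\cap S'$ would trap $u$ in $T^*$, so $S\cap S'=\emptyset$. We may assume $v\notin S$.

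Since $S$ is nonempty, $S\not\subseteq S'$. By Lemma 2, the $S$-class containing the inner end of the edge labeled $S$ extends across neither edge, so it lies in $K(u)$. In $T$, some edge labeled $S$ has an end in this class. That end contains $u$ and $v$. The other end does not contain $v$, since $v\notin S$. Hence $v$ does not trap $u$ in $T$, a contradiction.

For sharpness, take a rooted binary tree whose $k$ leaves are the vertices of a clique $C$. For each of its $2k-1$ nodes, add a vertex adjacent to the leaves at or below that node. The binary tree is a clique tree of the resulting graph, and its $k$ leaves form a transversal. The star centered at the root is also a clique tree, and it has $2k-2$ leaves. ∎

Our last algorithm, like that of [7], guesses a layout and then completes it greedily. The saving comes from the fact that only $O(k)$ tokens can move.

**THEOREM 7.** Whether $l^*(G)\le k$ can be decided in time $2^{O(k\log k)}n^{O(1)}$.

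**Proof:** Compute a clique tree $T$ and a minimum transversal $X$. By Theorem 6, we may assume $|X|\le2k-2$. Let $Z$ consist of $X$ and the branch nodes, so $|Z|<4k$. All other nodes have degree 2, so the degrees in $Z$ sum to $2|Z|-2<8k$.

Call a token *movable* if its domain has more than one clique. In a placement realized by $T$, suppose that a movable token labeled $S$ lies on $Q$. Besides one edge labeled $S$, the node $Q$ has a second edge whose label $S'$ contains $S$. Indeed, either the $S$-class of $Q$ has another node, or the token is free and $Q$ also holds a bound token labeled $S$. If $Q$ has degree 2, then a vertex of $Q-S'$ belongs only to $Q$ and is trapped by any vertex of $S$. Thus $Q\in Z$, and there are fewer than $8k$ movable tokens.

Add $k$ extra tokens with empty label that may be placed anywhere; their positions will form the transversal. A *demand* is a pair $(u,v)$ with $K(u)\subsetneq K(v)$. It is *met* if some token whose label omits $v$ lies in $K(u)$. In any clique tree, $v$ fails to trap $u$ exactly when some edge at a member of $K(u)$ has a label omitting $v$. By Lemmas 3 and 6, $l^*(G)\le k$ if and only if some placement of all the tokens meets every demand. Fix the tokens that cannot move, and discard the demands they meet. Fewer than $9k$ tokens remain.

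Root $T$, and partition its nodes into at most $2k$ descending paths. Guess the path on which each remaining token lies and a top-to-bottom order of the tokens on each path. There are $2^{O(k\log k)}$ guesses. Call a placement *good* if it meets all demands and agrees with the guess, where tokens may share a node.

For each token $t$ we maintain a node $b(t)$ on its path such that every good placement puts $t$ at or below $b(t)$. Initially $b(t)$ is the highest node of the path in the domain of $t$. A domain meets a path in a subpath, so we abandon the guess if some $b(t)$ is undefined or leaves its domain. If the positions $b(t)$ meet all demands, then we accept.

Otherwise let $(u,v)$ be an unmet demand, and let $z$ be the highest node of $K(u)$. In any good placement, some token $t$ whose label omits $v$ lies in $K(u)$. It lies at or below $b(t)$, and $b(t)\notin K(u)$. Hence the path of $t$ passes through $z$, the node $b(t)$ is strictly above $z$, and $t$ is placed at or below $z$.

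Among the tokens on the path through $z$ whose labels omit $v$ and whose current nodes are strictly above $z$, let $t'$ be last in the guessed order. If there is no such token, abandon the guess. Every good placement puts $t'$ at or below $t$, and hence at or below $z$, so we may set $b(t')=z$.

Each step lowers one node, so after $O(kn)$ steps we accept or abandon the guess. We accept only with a placement meeting all demands, and we never abandon a guess that has a good placement. ∎

Two questions remain open. We do not know the best polynomial-time approximation ratio for proper leafage; unless P = NP, it lies between $1+\varepsilon$ and 2. We also do not know whether $l(G)\le k$ can be tested in linear time for each fixed $k$, as it can for $k=2$.
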